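# Goodness-of-fit and welfare error: a cube-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a consumer wastes a fraction $\varepsilon$ of her budget on average, and nothing else is known about her mistakes. We show that, once the observed budgets are dense, every well-behaved utility function whose Varian loss is no larger than that of her own measures her cost of living with mean error $O(\varepsilon^{1/3})$. The result covers every concave true utility function and needs no smoothness. Its constant depends on the price range and an index of income effects, but not on the number of goods. No method that rationalizes the data whenever GARP holds can improve the exponent, and minimizing the Afriat or Houtman–Maks loss need not give a small error at all. The best possible error is of order $\varepsilon^{1/2}$, and reaching it requires rejecting some perfect fits. We determine the whole frontier between these two rates and attain each point on it by solving one assignment problem.

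## 1 Introduction

By Afriat's theorem (Afriat 1967; Varian 1982), finitely many purchases can be explained by a well-behaved (continuous and strictly increasing) utility function exactly when they obey the generalized axiom of revealed preference (GARP). Observed purchases often do not. The usual response is to report a goodness-of-fit index and, if it is small, to proceed with a utility function that nearly fits.

Chen, Lanier, and Quah (2024), henceforth CLQ, examine this practice. They show that no index is both continuous and accurate (zero exactly when GARP holds), and that best-fitting utility functions usually fail to exist. They propose basing welfare analysis on the *robust preference relation*, which records the rankings shared by all utility functions that fit sufficiently well.

This leaves open the question on which the practice depends. Does a utility function that fits well give approximately *correct* welfare comparisons? If so, how large is the error, and which loss function should be minimized? We answer these questions with sharp rates.

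The consumer in this paper has a true utility function $U$. Her *waste* at an observation is the fraction of her spending that she could have saved without losing utility. The average waste is the Varian loss $V(U;D)$ of $U$ on the dataset $D$. Her mistakes may be systematic, correlated, or occasionally very large. We compare $U$ with a candidate $\hat U$ through the *welfare error* $\Delta$, the absolute difference between the log cost-of-living indices that the two functions assign to a random price change.

**A cube-root law.** Theorem 1 states that
$$\mathbb E\,\Delta^3\le C\big(V(U;D)+V(\hat U;D)+h^{3/2}\big),$$
where $h$ measures the spacing of the observed budgets. The candidate can be any well-behaved function. The true utility function must satisfy a Lipschitz condition, called $K$-regularity, which every concave function satisfies for some $K$. If preferences are homothetic or demand is normal, then $C$ depends only on the range of prices. We also bound the largest welfare error, which shows how precisely the robust preference relation locates the true indifference surfaces.

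**The cost of a perfect fit.** Mistakes have second-order costs, so one might expect an error of order $\varepsilon^{1/2}$. But a Cobb–Douglas consumer can waste only $\varepsilon$, satisfy GARP exactly, and lead *every* rationalizing utility function into an error of order $\varepsilon^{1/3}$.

**Optimal estimators.** Theorem 2 gives the general trade-off. Among estimators that recover every $k$-regular consumer who makes no mistakes, the best guarantee is of order $\min\{(k\varepsilon)^{1/2},\varepsilon^{1/3}\}$. It is attained in polynomial time by an estimator built from a money pump. For a $K$-regular consumer with average waste $\varepsilon$, the methods rank as follows.

| Method | Order of worst-case mean error |
|---|---|
| Minimize the Afriat or Houtman–Maks loss | $1$ |
| Minimize the Varian loss | $\varepsilon^{1/3}$ |
| Any method that rationalizes all GARP datasets | at least $\varepsilon^{1/3}$ |
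| Pump estimator with parameter $k\ge K$ | $\min\{(k\varepsilon)^{1/2},\varepsilon^{1/3}\}$ |
| Any method | at least $\varepsilon^{1/2}$ |

**Related literature.** Mas-Colell (1977, 1978) shows that exact demand identifies Lipschitzian preferences, and that without such a condition distinct preferences can have the same demand. Theorem 1 is a quantitative counterpart for consumers who do not optimize. Beigman and Vohra (2006) and Gauthier, Malhotra, and Troccoli Moretti (2026) give learning guarantees for Lipschitz demand. Consistent recovery under assumptions on the distribution of errors is studied by Chambers, Echenique, and Lambert (2021) for binary choices and by Ugarte (working paper) for inconsistent revealed preferences. Halevy, Persitz, and Zrill (2018) advocate the Varian loss for parametric estimation.

Measuring mistakes by their cost follows Akerlof and Yellen (1985) and Varian (1990). Chetty (2012) uses a bound on average cost to obtain square-root bounds on an elasticity. For quasilinear utility, Allen and Rehbeck (2020) compute welfare bounds under approximate optimization. Lanier, Polisson, and Quah (2024) identify wasted quasilinear utility with a money pump through optimal transport, and recover utility under a particular model of price misperception. Our estimator extends their duality to preferences with income effects.

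In the quasilinear case, square-root bounds correspond to the stability of Kantorovich potentials (Delalande and Mérigot 2023; Letrouit and Mérigot 2024; Han and Zhu 2026). Our cube root comes from the candidate's unrestricted income effects, which that setting excludes. It is distinct from the exponent $1/3$ for transport *maps* in OpenAI (2026). Our proof uses chains of compensated budgets, as in Houthakker (1950). It also uses random paths with a fixed marginal law, as in the Maurey–Pisier argument (Pisier 1986).

**Organization of paper.** Section 2 sets out the model. Section 3 bounds welfare error by goodness-of-fit. Section 4 compares estimators, and Section 5 concludes. The longer proofs are in the appendix.

## 2 Waste and welfare error

There are $L\ge2$ goods. A dataset is $D=(q^t,p^t)_{t\le T}$, with $q^t\in\mathbb R^L_+\setminus\{0\}$ and $p^t\in\mathbb R^L_{++}$. We measure income in logarithms. The *budget* $(p,y)$ is the set $\{q\ge 0:p\cdot q\le e^y\}$, and $y^t=\log p^t\cdot q^t$.

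For well-behaved $U$, let $v_U(p,y)$ be the maximum of $U$ on this budget. It is continuous, and strictly increasing in $y$. With $\rho(p,p')=\max_\ell|\log p_\ell-\log p'_\ell|$, inclusion of budgets gives
$$v_U(p',y)\le v_U\big(p,y+\rho(p,p')\big).\tag{1}$$
The compensated log income is
$$m_U(p'\mid p,y)=\min\{\log p'\cdot q: U(q)\ge v_U(p,y)\}.$$
It is the unique $y'$ with $v_U(p',y')=v_U(p,y)$, and it lies within $\rho(p,p')$ of $y$. The *welfare error* between $U$ and $\hat U$ is
$$\Delta(p,p',y)=\big|m_{\hat U}(p'\mid p,y)-m_U(p'\mid p,y)\big|.$$
We write $\Delta_{U,\hat U}$ when the pair needs to be named.

The *waste* at observation $t$ is
$$w_t(U)=1-\frac{\min\{p^t\cdot q:U(q)\ge U(q^t)\}}{p^t\cdot q^t},$$
so that
$$U(q^t)=v_U\big(p^t,\;y^t+\log(1-w_t(U))\big).\tag{2}$$
The loss functions associated with Afriat (1973), Varian (1990), and Houtman and Maks (1985) are
$$A(U;D)=\max_t w_t(U),\qquad V(U;D)=\frac1T\sum_t w_t(U),\qquad H(U;D)=\frac{\#\{t:w_t(U)>0\}}T.$$

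### 2.1 Price variation

Fix $\sigma>0$. Prices follow a factor model,
$$\log p_\ell=\sum_{j=1}^J a_{\ell j}\zeta_j,\qquad \sum_{j=1}^J|a_{\ell j}|\le\sigma\quad\text{for each }\ell,$$
where the $\zeta_j$ are independent and uniform on $[-1,1]$. The number of factors is arbitrary. Let $\nu$ be the law of $p$ and $\Pi$ its support. We say *prices are independent* if $\log p$ is uniform on $[-\sigma,\sigma]^L$.

Probabilities and expectations of $\Delta$ refer to independent $p,p'\sim\nu$ and $y$ uniform on $[0,1]$. Thus $\Delta\le4\sigma$. The data must also cover the compensated incomes. We therefore put $R=4\sigma+3$ and let $\mu$ be the product of $\nu$ and the uniform law on $[-R,R]$. The distance between two budgets is $\rho(p,p')+|y-y'|$.

**Definition 1.** A dataset has *mesh* $h$ if its budgets lie in $\Pi\times[-R,R]$ and, for every Borel set $\mathcal B$ of budgets, the fraction of observations within distance $h$ of some point of $\mathcal B$ is at least $\mu(\mathcal B)/2$.

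This restricts the budgets and says nothing about the choices. Suppose budgets are drawn independently from $\mu$, and cut the space of $(\zeta,y)$ into boxes with sides at most $h/(1+\sigma)$. The data have mesh $h$ if every box receives at least half its expected number of draws. For any $h>0$ this holds almost surely for all large $T$.

### 2.2 Regular preferences

**Definition 2.** Let $1\le K<\infty$. A well-behaved $U$ is *$K$-regular* if some strictly increasing transformation $u$ of $v_U$ satisfies
$$y'-y\le u(p,y')-u(p,y)\le K(y'-y)$$
for all $p\in\Pi$ and $-2R\le y\le y'\le2R$.

Regularity allows kinks, corner solutions, and discontinuous demand.

**Proposition 1.** *Let $U$ be well-behaved.*

1. *If $U$ is concave, it is $K$-regular for some $K$.*
2. *If $U$ is homothetic, it is $1$-regular.*
3. *If $U$ is strictly quasi-concave and all goods are normal, it is $e^{4\sigma}$-regular.*

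*Proof.* If $U$ is concave, indirect utility is concave and strictly increasing in the income $e^y$. Its difference quotients on a compact interval of positive incomes lie between those over two adjacent intervals. The latter are positive and continuous on the compact set $\Pi$. Rescaling proves statement 1.

For the other statements take $u(p,y)=m_U(\mathbf 1\mid p,y)$. Under homotheticity its slope in $y$ is one.

Under normality, let $e(p,c)$ be the expenditure function and let $c<c'$. By Shephard's lemma, $e(\cdot,c')-e(\cdot,c)$ is nondecreasing in prices. It is also homogeneous of degree one, so its values at $\mathbf 1$ and at $p\in\Pi$ differ by a factor of at most $e^\sigma$. Hence the difference quotients of $e^u$ with respect to $e^y$ lie in $[e^{-\sigma},e^\sigma]$. Since $|u-y|\le\sigma$, the slope of $u$ lies in $[e^{-2\sigma},e^{2\sigma}]$. Multiply $u$ by $e^{2\sigma}$. ∎

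Below, $c$ and $C$ denote positive constants that depend only on $\sigma$ and $K$ and may change between occurrences. A subscript, as in $C_L$, indicates further dependence.

## 3 What goodness-of-fit says about welfare

**Theorem 1.** *Let $U$ be $K$-regular, let $\hat U$ be well-behaved, and let $D$ have mesh $h$. Let $N(\eta)$ be the fraction of observations with $\max\{w_t(U),w_t(\hat U)\}>\eta$. Then*
$$\mathbb P(\Delta>\delta)\le\frac C\delta\,N\!\left(\frac{\delta^2}C\right)\qquad\text{for all }\delta\ge\sqrt{Ch},\tag{3}$$
*and consequently*
$$\mathbb E\,\Delta^3\le C\big(V(U;D)+V(\hat U;D)+h^{3/2}\big).\tag{4}$$
*If $\hat U$ is also $k$-regular, then*
$$\mathbb E\,\Delta^2\le Ck\big(V(U;D)+V(\hat U;D)+h\big).\tag{5}$$
*The constant $C$ does not depend on $L$, $J$, $T$, or $k$.*

The proof is in the appendix, and the idea is as follows. Move from $p$ to $p'$ in $n$ steps, compensating according to $\hat U$. If both functions accept a common bundle at each step with waste $\eta$, true utility changes by $O(n\eta+1/n)$. An error of $\delta$ therefore requires waste of order $\delta^2$ along the way.

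However, the compensated paths of $\hat U$ may crowd into the few budgets where waste occurs. A strip of such budgets must have thickness of order $\delta^2$, and it can capture the paths from an income band of width of order $\delta$. So the waste may be confined to a fraction $\delta$ of budgets, and its average may be as low as $\delta^3$.

*Remark 1.* The same proof works for a population in which budgets have law $\mu$ and bundles have any conditional distribution on the budget hyperplane. Then $h=0$, and averages become expectations. Since waste lies in $[0,1]$, the expected waste of a fitted $\hat U$ can be estimated from $n$ fresh observations with standard error at most $n^{-1/2}$. Given a bound on the consumer's own waste, out-of-sample fit thus bounds welfare error at a sample size independent of the number of goods. This contrasts with the loss of power of GARP in high dimensions (Crawford and Tian 2026).

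### 3.1 Popular loss functions

Inequality (3) gives a bound for other losses as well. Let $S(U;D)$ be the Swaps loss of Apesteguia and Ballester (2015), normalized as the average fraction of the budget set's volume that is strictly preferred to the purchase.

**Proposition 2.** *Under the assumptions of Theorem 1:*

1. *$\Delta^2\le C\big(A(U;D)+A(\hat U;D)+h\big)$ everywhere on $\Pi\times\Pi\times[0,1]$.*
2. *$\delta\,\mathbb P(\Delta>\delta)\le C\big(H(U;D)+H(\hat U;D)\big)$ for all $\delta\ge\sqrt{Ch}$.*
3. *$\mathbb E\,\Delta^{2L+1}\le C_L\big(S(U;D)+S(\hat U;D)+h^{L+1/2}\big)$.*

*Proof.* We have $N(\eta)=0$ once $\eta$ is at least both Afriat losses. This gives statement 1 almost surely, and hence everywhere because $\Delta$ is continuous. Statement 2 follows from $N\le H(U;D)+H(\hat U;D)$.

For $r>0$, multiply (3) by $(2r+1)\delta^{2r}$ and integrate, bounding the probability by one when $\delta<\sqrt{Ch}$. This yields
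$$\mathbb E\,\Delta^{2r+1}\le C_r\Big(\frac1T\sum_t\big(w_t(U)^r+w_t(\hat U)^r\big)+h^{r+1/2}\Big).\tag{6}$$
If the waste is $w$, take a cheapest bundle that is as good as $q^t$ and add any nonzero bundle costing at most $w\,p^t\cdot q^t$. The resulting bundles are strictly better than $q^t$ and fill a fraction $w^L$ of the budget set. Statement 3 now follows from (6) with $r=L$. ∎

Example 1 below shows that the exponents in (4) and in statements 1 and 2 are sharp.

### 3.2 The robust preference relation

Robust preference requires all well-fitting functions to agree on a given comparison, so it calls for a uniform bound. For $0<x\le1/2$ define
$$\omega_2(x)=x^{1/4},\qquad \omega_3(x)=x^{1/4}\log(1/x),\qquad \omega_L(x)=x^{1/(L+1)}\quad(L\ge4).$$

**Proposition 3.** *Under the assumptions of Theorem 1, let prices be independent and let $V(U;D)+V(\hat U;D)+h\le x\le1/2$. Then*
$$\Delta(p,p',y)\le C_L\,\omega_L(x)$$
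*whenever $\rho(p,\mathbf1),\rho(p',\mathbf1)\le\sigma/2$ and $y\in[0,1]$. For every $L$, the exponent $1/\max\{4,L+1\}$ is the best possible.*

The number of goods thus affects the exponent for the largest error, although it does not affect the exponent for the mean error.

Given a class $\mathcal U$ of utility functions, CLQ write $q\,\mathcal R_V\,q'$ if there is $\tilde U\in\mathcal U$ such that every $\hat U\in\mathcal U$ with $V(\hat U;D)\le V(\tilde U;D)$ has $\hat U(q)\ge\hat U(q')$. Taking $\tilde U$ to be the true utility function, Proposition 3 covers the corresponding comparisons of budgets. For bundles we use convexity.

**Proposition 4.** *Let prices be independent and let $\mathcal U$ consist of the well-behaved quasi-concave functions. Suppose $U\in\mathcal U$ is $K$-regular, $D$ has mesh $h$, and $2V(U;D)+h\le x\le1/2$. Let $q$ and $q'$ maximize $U$ on budgets $(p,y)$ and $(p',y')$, where $\rho(p,\mathbf1),\rho(p',\mathbf1)\le\sigma/4$ and $y'\in[0,1]$. If $U(q)=U(q')$, then*
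$$\big(q+C_L\,\omega_L(x)\mathbf 1\big)\ \mathcal R_V\ q'.$$

*Proof.* Take $\hat U\in\mathcal U$ with $V(\hat U;D)\le V(U;D)$. Let $e(r)$ and $\hat e(r)$ be the least costs at prices $r$ of reaching $v_U(p',y')$ under $U$ and $v_{\hat U}(p',y')$ under $\hat U$. By Proposition 3, $|e(r)-\hat e(r)|\le C_L\omega_L(x)$ when $\rho(r,\mathbf 1)\le\sigma/2$. Also $e(r)\le r\cdot q$, with equality at $r=p$.

Put $\tau=e^{\sigma/2}-e^{\sigma/4}$ and let $r\gg0$ have coordinates summing to one. Then $\rho(p+\tau r,\mathbf 1)\le\sigma/2$. Since $\hat e$ is homogeneous and superadditive,
$$\tau\hat e(r)\le\hat e(p+\tau r)-\hat e(p)\le\tau\,r\cdot q+C_L\omega_L(x).$$
Hence, after enlarging $C_L$, the bundle $q+C_L\omega_L(x)\mathbf1$ costs at least $\hat e(r)$ at every $r\gg0$. The set $\{\hat U\ge v_{\hat U}(p',y')\}$ is closed, convex, and upward closed, so it contains this bundle by the separation theorem. Finally, $v_{\hat U}(p',y')\ge\hat U(q')$. ∎

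## 4 Estimating utility from imperfect choices

### 4.1 A perfect fit can mislead

**Example 1.** Let prices be independent, and write
$$s=\log(p_1/p_2),\qquad z=y-\tfrac12\log(p_1p_2).$$
For $a\in[0,1/4]$, the function $u_a=z-as$ describes a Cobb–Douglas consumer who spends shares $\frac12+a$ and $\frac12-a$ on goods 1 and 2.

Fix $\delta\in(0,1/4]$, $k\in[2,\infty)$, and a nonempty set $\Omega\subset\mathbb R$. Put
$$\psi(x)=\Big(1-\frac1k\Big)\Big(1-\frac{\operatorname{dist}(x,\Omega)}{8\delta^2}\Big)_+,\qquad G(x)=\int_0^x\frac{d\xi}{1-\psi(\xi)},\qquad u_\Omega=G(z-\delta s)+\delta s.$$
Lemma 4 in the appendix shows that, on $\Pi$, these are the log indirect utilities of a $1$-regular function $U_a$ and a $k$-regular function $U_\Omega$. It also shows that $U_\Omega$ is maximized by spending shares $\frac12\pm\delta\psi(z-\delta s)$ on goods 1 and 2, and that this purchase wastes at most $4\delta^2\psi^2$ under $U_0$.

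Now take $P=\sigma\delta/4$ and $\Omega=P\mathbb Z+[0,P/k]$. Suppose the true utility function is $U_0$, but the consumer makes these $U_\Omega$-optimal purchases on budgets drawn independently from $\mu$. She errs only where $\psi>0$, which has probability at most $2(1/k+16\delta^2/P)$. Almost surely, for large $T$,
$$A(U_0;D)\le4\delta^2,\qquad H(U_0;D)\le C\Big(\frac1k+\delta\Big),\qquad V(U_0;D)\le C\delta^2\Big(\frac1k+\delta\Big).\tag{7}$$

Consider a price change with $s'-s\ge\sigma$, an event whose probability is a positive absolute constant. Put $d=\delta(s'-s)$. Under $U_0$-compensation, $z$ stays fixed. Under $U_\Omega$-compensation, $G(z-\delta s)$ falls by $d$. If its argument falls by $x$, the welfare error is $d-x$.

Since $G'\ge1$ everywhere and $G'=k$ on $\Omega$,
$$d\ge x+\tfrac P2\lfloor x/P\rfloor\ge\tfrac32x-\tfrac P2.$$
Hence $d-x\ge(d-P)/3\ge\sigma\delta/4$, and
$$\mathbb P\big(\Delta_{U_0,U_\Omega}\ge\sigma\delta/4\big)\ge c.\tag{8}$$

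With $k=1/\delta$, the true Afriat, Houtman–Maks, and Varian losses are $O(\delta^2)$, $O(\delta)$, and $O(\delta^3)$, while the error is of order $\delta$. The data obey GARP, because $U_\Omega$ rationalizes them. Moreover, by Proposition 2 applied to $U_\Omega$, *all* rationalizing functions approach the compensations of $U_\Omega$ uniformly as $h\to0$. They agree with one another, and they are all wrong.

### 4.2 The pump estimator

For $1\le k<\infty$ let $\varphi_k(x)=\max\{x,kx\}$, and define
$$c_{ti}=\varphi_k(\log p^t\cdot q^i-y^t),\qquad M_k(D)=\max_\pi\Big(-\frac1T\sum_tc_{t\pi(t)}\Big),$$
where $\pi$ ranges over permutations of the observations. This is the average log saving from buying the same bundles in another order, with cost overruns charged at $k$ times their size. Linear programming duality for the assignment problem gives
$$M_k(D)=\min\Big\{\frac1T\sum_t(\alpha_t-\beta_t):\ \beta_i\le\alpha_t+c_{ti}\ \text{ for all }t,i\Big\}.\tag{9}$$
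Given a solution of (9), the *$k$-pump estimator* is the Afriat-type envelope
$$\hat U_k(q)=\exp\min_t\big\{\alpha_t+\varphi_k(\log p^t\cdot q-y^t)\big\},\qquad\hat U_k(0)=0.$$

For a fixed dataset and all large $k$, an optimal permutation has no cost overruns. So $M_k(D)$ is eventually equal to a constant $M_\infty(D)$, a logarithmic version of the constrained money pump in the first version of Lanier, Polisson, and Quah (2024). We define $\hat U_\infty$ using any such $k$. Decomposing permutations into cycles shows that $M_\infty(D)=0$ exactly when GARP holds.

Each estimator takes $O(T^3+LT^2)$ arithmetic operations. By comparison, computing the Varian index is NP-hard (Smeulders et al. 2014).

**Proposition 5.** *For $1\le k\le\infty$, the function $\hat U_k$ is well-behaved and quasi-concave, and $V(\hat U_k;D)\le M_k(D)$. It is $k$-regular when $k$ is finite. If the budgets lie in $\Pi\times[-R,R]$, $U$ is $K$-regular, and $k\ge K$, then*
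$$M_k(D)\le(2+8\sigma)K\,V(U;D).$$

*Proof.* It suffices to treat finite $k$. The formula shows that $\hat U_k$ is well-behaved and quasi-concave. Multiplying $q$ by $e^x$, with $x\ge0$, raises $\log\hat U_k(q)$ by between $x$ and $kx$. This gives $k$-regularity at all incomes. We also have $\log\hat U_k(q^t)\ge\beta_t$ and $\log v_{\hat U_k}(p^t,y^t)\le\alpha_t$. By (2),
$$w_t(\hat U_k)\le-\log(1-w_t(\hat U_k))\le\alpha_t-\beta_t.$$

For the last claim, take $u$ from Definition 2 and set
$$\eta_i=\min\{-\log(1-w_i(U)),\,4\sigma\},\qquad\alpha_i=u(p^i,y^i),\qquad\beta_i=\alpha_i-K\eta_i.$$
Let $x=\log p^t\cdot q^i$, so $|x-y^i|\le2\sigma$. Then $v_U(p^t,x)\ge U(q^i)$, and (1) gives $v_U(p^t,x)\ge v_U(p^i,y^i-4\sigma)$. Using (2) and regularity,
$$\beta_i\le u(p^i,y^i-\eta_i)\le u(p^t,x)\le\alpha_t+\varphi_K(x-y^t)\le\alpha_t+c_{ti}.$$
So $(\alpha,\beta)$ is feasible in (9). Finally, $\eta_i\le2w_i(U)$ if $w_i(U)\le1/2$, and $\eta_i\le8\sigma w_i(U)$ otherwise. ∎

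### 4.3 Exactness versus robustness

An *estimator* $\mathcal E$ assigns to each dataset a nonempty set of well-behaved functions, possibly a singleton. The *Varian estimator* returns those whose Varian loss is within $1/T$ of the infimum. The Afriat and Houtman–Maks estimators are defined in the same way.

**Definition 3.** The *risk* of $\mathcal E$ is
$$\operatorname{Risk}_K(\mathcal E,\varepsilon)=\lim_{h\downarrow0}\ \sup\ \mathbb E\,\Delta_{U,\hat U}.$$
The supremum is over $K$-regular $U$, datasets $D$ with mesh $h$ and $V(U;D)\le\varepsilon$, and $\hat U\in\mathcal E(D)$. The estimator is *$k$-exact* if $\operatorname{Risk}_{K'}(\mathcal E,0)=0$ for every finite $K'\le k$.

By Theorem 1, an estimator that returns only rationalizing functions whenever GARP holds is $\infty$-exact.

**Theorem 2.** *Let $K\le k\le\infty$ and $0<\varepsilon\le1$, and put*
$$r_k(\varepsilon)=\min\{(k\varepsilon)^{1/2},\varepsilon^{1/3}\}.$$

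1. *The $k$-pump estimator is $k$-exact and has $\operatorname{Risk}_K\le C\,r_k(\varepsilon)$. The Varian estimator is $\infty$-exact and has $\operatorname{Risk}_K\le C\varepsilon^{1/3}$.*
2. *If prices are independent, every $k$-exact estimator has $\operatorname{Risk}_K\ge c\,r_k(\varepsilon)$, and every estimator has $\operatorname{Risk}_K\ge c\,\varepsilon^{1/2}$.*

*The constants depend only on $\sigma$ and $K$.*

*Proof.* Proposition 5 gives $V(\hat U_k;D)\le C\varepsilon$. Inequalities (4) and (5) then give the bound for the pump estimator. The Varian estimator has $V(\hat U;D)\le\varepsilon+1/T$, and $T\to\infty$ as $h\to0$, so (4) applies. The same arguments with $\varepsilon=0$ and $K'$ in place of $K$ prove exactness.

For statement 2, first let the data be optimal for $U_a$ with $a=\sqrt\varepsilon/4$. By Lemma 4, both $U_a$ and $U_0$ have Varian loss at most $\varepsilon$. Their mean disagreement is $a\,\mathbb E|s'-s|$. By the triangle inequality, any estimate has error at least half of this for one of them. This proves the bound $c\varepsilon^{1/2}$, which also settles the case $k<2$.

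For $2\le k<\infty$, use Example 1 with $\delta$ a small constant multiple of $r_k(\varepsilon)$. By (7), $V(U_0;D)\le\varepsilon$ for large $T$. The data are rationalized by the $k$-regular function $U_\Omega$, so a $k$-exact estimator has $\mathbb E\,\Delta_{U_\Omega,\hat U}\to0$. By (8), its limiting error relative to $U_0$ is at least $c\delta$. For $k=\infty$, apply this argument with $\max\{2,\varepsilon^{-1/3}\}$ in place of $k$. ∎

An analyst who knows a bound $K$ therefore attains the optimal order $\varepsilon^{1/2}$ by setting $k=K$. Normality of demand supplies such a bound, by Proposition 1. An analyst who insists on rationalizing every GARP dataset must accept $\varepsilon^{1/3}$, and for her the Varian loss has the optimal order.

This gives a welfare counterpart to the tension that CLQ identify. The index $M_\infty$ is accurate. For finite $k$ the index $M_k$ is continuous but penalizes some datasets that obey GARP, and such penalties are necessary for the better rate.

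The other two losses in CLQ's empirical application fare much worse.

**Proposition 6.** *If prices are independent, the Afriat and Houtman–Maks estimators have $\operatorname{Risk}_K\ge c$ for every $\varepsilon>0$.*

The Afriat loss fails because two large mistakes can determine its value. The Houtman–Maks loss fails because it can discard many nearly optimal choices in favor of a few consistent bad ones.

## 5 Conclusion

Goodness-of-fit controls welfare error without any model of how mistakes arise. Average waste $\varepsilon$ leads to an error of order $\varepsilon^{1/3}$ when revealed preference is respected, and to $\varepsilon^{1/2}$ when the income effects of the estimate are restricted. The pump estimators attain both rates and the frontier between them.

The bound $\varepsilon$ on the consumer's own waste is an assumption, since the Varian index only bounds it from below. We have not optimized the constants or the dependence on the mesh. We also leave open the risks of the Swaps and least squares estimators, and whether the logarithm in $\omega_3$ is needed.

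## A Appendix

### A.1 Lemmas

Until Lemma 4, let $U$, $\hat U$, $D$, and $N$ be as in Theorem 1, and let $u$ be as in Definition 2. The *gap* at a budget is the extra log income needed to satisfy both utility functions with one bundle:
$$\gamma(p,y)=\min\{\log p\cdot q:\ U(q)\ge v_U(p,y),\ \hat U(q)\ge v_{\hat U}(p,y)\}-y.$$
The sum of the two optimal bundles is feasible, so $0\le\gamma\le\log2$. By compactness, the minimum is attained and $\gamma$ is lower semicontinuous. Raising $y$ shrinks the feasible set, and scaling prices and income together leaves it unchanged. Hence, for $x\ge0$,
$$\gamma(p,y+x)\ge\gamma(p,y)-x,\qquad\gamma(e^xp,y+x)=\gamma(p,y).\tag{10}$$
Let $I=[-R,R-1]$, and let $\lambda$ be the product of $\nu$ and Lebesgue measure on $I$.

**Lemma 1.** *For every $\eta\ge0$ we have $\lambda\{\gamma>2\eta+2h\}\le4R\,N(\eta)$. Consequently,*
$$\int\gamma\,d\lambda\le8R\big(V(U;D)+V(\hat U;D)+h\big).$$

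*Proof.* We may assume $2\eta+2h<\log2$, since otherwise the set is empty. Shift the set upward in $y$ by $2\eta+h<1$. This gives $\mathcal B\subset\Pi\times[-R,R]$ with
$$\mu(\mathcal B)=\lambda\{\gamma>2\eta+2h\}/(2R).$$

Let observation $t$ be within $h$ of $(p,y+2\eta+h)\in\mathcal B$, and write $\rho=\rho(p,p^t)$. Then
$$y^t-2\eta\ge y+\rho,\qquad\log p\cdot q^t\le y^t+\rho\le y+2\eta+2h.$$
Suppose both wastes at $t$ were at most $\eta$. Since $\log(1-\eta)\ge-2\eta$, (1) and (2) would give $U(q^t)\ge v_U(p,y)$, and likewise for $\hat U$. This would contradict $\gamma(p,y)>2\eta+2h$.

Every such observation is therefore counted by $N(\eta)$, and the mesh condition gives $N(\eta)\ge\mu(\mathcal B)/2$. For the second claim, integrate over $\eta$ and use $\int_0^\infty N\le V(U;D)+V(\hat U;D)$. ∎

Call a path $p:[0,1]\to\Pi$ *slow* if each $\log p_\ell(\theta)$ is twice continuously differentiable, with first and second derivatives bounded in absolute value by $4\sigma$ and $10\sigma$. Put
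$$\Lambda=10\sigma+16\sigma^2,\qquad B=56\Lambda K^2.$$
Given a slow path and $y\in[0,1]$, define
$$Y(\theta)=m_{\hat U}(p(\theta)\mid p(0),y),\qquad F(\theta)=u(p(\theta),Y(\theta)),\qquad g(\theta)=\gamma(p(\theta),Y(\theta)).$$
Thus $F$ is true utility along a path compensated according to $\hat U$. Note that $Y(\theta)\in[-2\sigma,1+2\sigma]$. Since $u$ has slope at least one,
$$\Delta(p(0),p(1),y)\le|F(1)-F(0)|.\tag{11}$$

**Lemma 2.** *The function $F$ is $2\Lambda K$-Lipschitz. If $0\le a<b\le1$ and $d=|F(b)-F(a)|$, then*
$$d^2\le B\int_a^b\min\{g(\theta),d\}\,d\theta.$$

*Proof.* For a bundle $q\neq0$ let $c_q(\theta)=\log p(\theta)\cdot q$. Weight the goods by their expenditure shares in $q$. Then $c_q'$ is the mean of $(\log p_\ell)'$, and $c_q''$ is the mean of $(\log p_\ell)''$ plus the variance of $(\log p_\ell)'$. Hence $|c_q'|\le\Lambda$ and $c_q''\le\Lambda$.

The function $Y$ is the minimum of the $c_q$ over
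$$X=\{q:\hat U(q)\ge v_{\hat U}(p(0),y)\},$$
so it is $\Lambda$-Lipschitz. For nearby $\theta$ and $\theta'$, (1) gives
$$F(\theta')\le u\big(p(\theta),Y(\theta)+2\Lambda|\theta-\theta'|\big)\le F(\theta)+2\Lambda K|\theta-\theta'|.$$
This proves the first claim.

For the second we may assume $d>0$ and, reversing the direction of $\theta$ if necessary, $F(a)>F(b)$. Put $\tau=d/(14\Lambda K)$, so $\tau\le(b-a)/7$. For $\theta\in[a+\tau,b-\tau]$ let
$$W(\theta)=2Y(\theta)-Y(\theta-\tau)-Y(\theta+\tau)+\Lambda\tau^2.$$
If $q\in X$, then $c_q\ge Y$ and $c_q(\theta+\tau)+c_q(\theta-\tau)\le2c_q(\theta)+\Lambda\tau^2$. Therefore
$$0\le c_q(\theta+\tau)-Y(\theta+\tau)\le W(\theta)+2\big(c_q(\theta)-Y(\theta)\big).\tag{12}$$
Choosing $q$ to attain $Y(\theta)$ shows that $W\ge0$.

Now let $q$ attain the gap at $(p(\theta),Y(\theta))$. Then $q\in X$, $c_q(\theta)-Y(\theta)=g(\theta)$, and $U(q)\ge v_U(p(\theta),Y(\theta))$. Also $c_q(\theta+\tau)\le c_q(\theta)+2\sigma\le R$, so regularity applies. By (12),
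$$F(\theta)\le u\big(p(\theta+\tau),c_q(\theta+\tau)\big)\le F(\theta+\tau)+KW(\theta)+2Kg(\theta).$$
The Lipschitz bound also gives $F(\theta)-F(\theta+\tau)\le d/7$. Together these yield
$$F(\theta)-F(\theta+\tau)\le KW(\theta)+2K\min\{g(\theta),d\}.\tag{13}$$

Integrate (13) over $[a+\tau,b-\tau]$. The left side gives
$$\int_{a+\tau}^{a+2\tau}F-\int_{b-\tau}^bF\ \ge\ \tau d-4\Lambda K\tau^2.$$
The integral of $W-\Lambda\tau^2$ telescopes to the difference of two integrals of $Y(\theta)-Y(\theta+\tau)$ over intervals of length $\tau$. Hence $\int W\le3\Lambda\tau^2$, and
$$\tau d\le7\Lambda K\tau^2+2K\int_a^b\min\{g,d\}.$$
The first term on the right equals $\tau d/2$. Substituting the value of $\tau$ completes the proof. ∎

The next lemma is the reason the constants do not depend on the dimension.

**Lemma 3.** *There is a random slow path whose endpoints are independent and for which $p(\theta)\sim\nu$ at every $\theta$.*

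*Proof.* Independently for each factor $j$, draw two independent uniform points on the unit sphere in $\mathbb R^3$. Join them at constant speed by the shorter great-circle arc, which is almost surely unique. Let $\zeta_j(\theta)$ be the third coordinate of the moving point.

The construction commutes with rotations, so the moving point is uniform on the sphere at every $\theta$. By Archimedes' theorem, $\zeta_j(\theta)$ is uniform on $[-1,1]$. Also $|\zeta_j'|\le\pi<4$ and $|\zeta_j''|\le\pi^2<10$. Set $\log p_\ell(\theta)=\sum_ja_{\ell j}\zeta_j(\theta)$. ∎

The last lemma supports Example 1.

**Lemma 4.** *Let $u$ be $u_a$ or $u_\Omega$, and let $\beta(p,y)$ be $a$ or $\delta\psi(z-\delta s)$, respectively. Define*
$$U(q)=\exp\min_{p\in\Pi}u(p,\log p\cdot q),\qquad U(0)=0.$$
*Then $U$ is well-behaved, and $\log v_U=u$ for prices in $\Pi$. It is $1$-regular in the first case and $k$-regular in the second. At these prices, spending shares $\frac12\pm\beta$ on goods 1 and 2 maximizes $U$ and wastes at most $4\beta^2$ under $U_0$.*

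*Proof.* The function $u$ is continuous. Its slope in $y$ is $1$ in the first case and $G'\in[1,k]$ in the second. Since $\Pi$ is compact, $U$ is well-behaved.

Fix a level $\bar u$. The set $\{u=\bar u\}$ is a graph $z=Z(s)$, where
$$Z(s)=\bar u+as\qquad\text{or}\qquad Z(s)=\delta s+G^{-1}(\bar u-\delta s).$$
In both cases $Z'=\beta\in[0,1/4]$. Moreover, $Z'$ is $\frac18$-Lipschitz. In the second case this holds because $\psi$ is $1/(8\delta^2)$-Lipschitz and $G^{-1}$ is $1$-Lipschitz.

The income that reaches level $\bar u$ is $e(p)=p_2f(p_1/p_2)$, where $f(r)=\sqrt r\exp Z(\log r)$. The derivative $f'$ is locally Lipschitz, and almost everywhere
$$\frac{rf'}f=\frac12+Z',\qquad\frac{r^2f''}f=Z''-\frac14+(Z')^2\le\frac18-\frac14+\frac1{16}<0.$$
Thus $e$ is concave and homogeneous of degree one.

For $p\in\Pi$, the bundle $q=\nabla e(p)$ has shares $\frac12\pm\beta$. It satisfies $\tilde p\cdot q\ge e(\tilde p)$ for all $\tilde p$, with equality at $p$. Hence $\log U(q)=\bar u$, while every bundle costing at most $e(p)$ at $p$ has $U\le e^{\bar u}$. This proves optimality, the identity $\log v_U=u$, and regularity.

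Finally, by the inequality of arithmetic and geometric means,
$$U_0(q)\ge2\sqrt{q_1q_2}=\sqrt{1-4\beta^2}\;v_{U_0}(p,y).$$
Since $v_{U_0}$ is proportional to income, the waste is at most $4\beta^2$. ∎

### A.2 Proofs of the remaining results

**Proof of Theorem 1.** Fix a slow path and $\delta>0$. Let $\eta_0=\delta^2/(2B)$ and define
$$\mathcal Z=\{(\theta,y')\in[0,1]\times I:\gamma(p(\theta),y')>\eta_0\},$$
$$\mathcal Z_y=\{(\theta,y')\in\mathcal Z:|u(p(\theta),y')-u(p(0),y)|\le2K\delta\}.$$
Let $\mathcal Y$ be the set of $y\in[0,1]$ with $\Delta(p(0),p(1),y)>\delta$. We write $|\cdot|$ for Lebesgue measure.

Take $y\in\mathcal Y$. By (11), there is a first time $b$ at which $|F(b)-F(0)|=\delta$. Lemma 2 gives
$$\int_0^b\min\{g,\delta\}\ge2\eta_0.$$
Suppose $\theta\le b$ and $0\le x<\min\{g(\theta),\delta\}-\eta_0$. Then $x<\log 2$, so $Y(\theta)+x\in I$. By (10), the gap at $(p(\theta),Y(\theta)+x)$ exceeds $\eta_0$. The value of $u$ there is within $\delta+K\delta\le2K\delta$ of $F(0)$. So $(\theta,Y(\theta)+x)\in\mathcal Z_y$, and therefore
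$$|\mathcal Z_y|\ge\int_0^b\big(\min\{g,\delta\}-\eta_0\big)\,d\theta\ge\eta_0.$$

Since $u(p(0),\cdot)$ has slope at least one, a given point of $\mathcal Z$ lies in $\mathcal Z_y$ only for $y$ in an interval of length at most $4K\delta$. By Fubini's theorem,
$$\eta_0|\mathcal Y|\le4K\delta\,|\mathcal Z|.$$

Now average over the random path of Lemma 3. The mean of $|\mathcal Y|$ is $\mathbb P(\Delta>\delta)$, and the mean of $|\mathcal Z|$ is $\lambda\{\gamma>\eta_0\}$. If $h\le\eta_0/4$, Lemma 1 gives
$$\mathbb P(\Delta>\delta)\le\frac{8BK}\delta\,\lambda\{\gamma>\eta_0\}\le\frac{32BKR}\delta\,N\!\left(\frac{\delta^2}{8B}\right).$$
This proves (3) with $C=32BKR$. Inequality (4) is the case $r=1$ of (6), which was derived from (3) alone.

Suppose $\hat U$ is $k$-regular. For a fixed path and fixed $\theta$, the map $y\mapsto Y(\theta)$ then has difference quotients at least $1/k$. So $Y(\theta)$ has density at most $k$ when $y$ is uniform on $[0,1]$. By (11) and Lemmas 2 and 3,
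$$\mathbb E\,\Delta^2\le B\int_0^1\mathbb E\,g(\theta)\,d\theta\le Bk\int\gamma\,d\lambda.$$
Lemma 1 now gives (5). ∎

**Proof of Proposition 3.** *Upper bound.* Fix $p,p',y$. Let $\xi$ be uniform on $[-\sigma,\sigma]^{L-1}\times\{0\}$, and let $\kappa$ be independent and uniform on $[0,\sigma/4]$. The path
$$\log p(\theta)=(1-\theta)\log p+\theta\log p'+\theta(1-\theta)\xi$$
is slow, and $e^\kappa p(\theta)\in\Pi$. The linear map $(\xi,\kappa)\mapsto\theta(1-\theta)\xi+\kappa\mathbf1$ has determinant $(\theta(1-\theta))^{L-1}$. So, for $0<\theta<1$, the density of $e^\kappa p(\theta)$ with respect to $\nu$ is at most $8(\theta(1-\theta))^{1-L}$.

By (10), the gap at $(e^\kappa p(\theta),Y(\theta)+\kappa)$ equals $g(\theta)$, and it falls at rate at most one as log income rises. Hence
$$g(\theta)^2\le2\int_I\gamma(e^\kappa p(\theta),y')\,dy'.$$
Averaging over $(\xi,\kappa)$ and using Lemma 1,
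$$\mathbb E\,g(\theta)^2\le C\,(\theta(1-\theta))^{1-L}x.$$

Divide $(0,1)$ into the intervals $[r,2r]$ and $[1-2r,1-r]$, for $r=\frac14,\frac18,\dots$. Let $d$ be the absolute change in $F$ across one of them. Lemma 2 gives $d\le Cr$. Together with the Cauchy–Schwarz inequality, it also gives
$$\mathbb E\,d^4\le B^2r\int\mathbb E\,g^2\le C_L\,r^{3-L}x,$$
where the integral is over that interval. The error $\Delta(p,p',y)$ does not depend on the path. So, by (11),
$$\Delta(p,p',y)\le C_L\sum_r\min\big\{r,\,(r^{3-L}x)^{1/4}\big\}.$$
For $L=2$, sum the second terms. For $L\ge3$, use the first term when $r\le x^{1/(L+1)}$ and the second otherwise. All the sums are geometric, except that for $L=3$ there are $O(\log(1/x))$ terms equal to $x^{1/4}$. The total is at most $C_L\omega_L(x)$.

*The exponent cannot exceed $1/4$.* Use the construction of Example 1 with $k=1/\delta$ and $\Omega=[-\sigma\delta^2,0]$. Mistakes now have probability $O(\delta^2)$. So, for large $T$, $V(U_0;D)\le C\delta^4$ and $V(U_\Omega;D)=0$.

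Start at $(\mathbf1,0)$ and move to $\log p'=(\sigma/2,-\sigma/2,0,\dots,0)$. Under $U_\Omega$-compensation, $z-\delta s$ falls from $0$ to $-\sigma\delta^2$. Hence $\Delta=\sigma\delta(1-\delta)$.

*The exponent cannot exceed $1/(L+1)$.* Let $U(q)=\sum_\ell q_\ell$ and $q^*=\mathbf1/L$. For small $\delta$, let
$$\hat U(q)=U(q)+\big(\delta-\tfrac12\|q-q^*\|_1\big)_+,$$
which is well-behaved. Draw budgets from $\mu$ and let the purchases maximize $\hat U$. Each purchase $q$ has $U(q)\ge v_U(p,y)-\delta$, so its waste under $U$ is at most $C\delta$.

Positive waste requires $\|q-q^*\|_1<2\delta$. Then every $q_\ell\ge1/(2L)$, and
$$\sum_\ell\Big(\frac{p_\ell}{\min_ip_i}-1\Big)q_\ell=v_U(p,y)-U(q)\le\delta.$$
So all relative prices are within $C_L\delta$ of one, and $|y-\log p\cdot q^*|\le C\delta$. This event has probability at most $C_L\delta^L$. Hence $V(U;D)\le C_L\delta^{L+1}$ for large $T$.

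On the other hand, $v_{\hat U}(\mathbf1,0)=1+\delta$. At $p'=(1,e^{\sigma/2},\dots,e^{\sigma/2})$, no bundle within $2\delta$ of $q^*$ is affordable with income $1+\delta$. Therefore $\Delta(\mathbf1,p',0)=\log(1+\delta)$. ∎

**Proof of Proposition 6.** *Afriat.* Choose $a\in(0,1/4]$ with $4a^2\le1-1/\cosh2\sigma$. Let the true utility function be $U_a$, and let the consumer maximize it on budgets drawn from $\mu$. Append the observation
$$p=(e^\sigma,e^{-\sigma},1,\dots,1),\qquad q=\tfrac12(e^\sigma,e^{-\sigma},0,\dots,0),$$
and the observation $(q',p')$ obtained by exchanging goods 1 and 2. The mesh still tends to zero, and $V(U_a;D)\le2/T$.

We have $p\cdot q=p'\cdot q'=\cosh2\sigma$ and $p\cdot q'=p'\cdot q=1$. Every utility function ranks one of $q,q'$ weakly above the other, so its Afriat loss is at least $1-1/\cosh2\sigma$. Since $U_0(q)=U_0(q')=1$, the function $U_0$ has exactly this waste on the two new observations. It has waste at most $4a^2$ on the others. Thus $U_0$ minimizes the Afriat loss, and its error $a\,\mathbb E|s'-s|$ does not depend on $\varepsilon$.

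*Houtman–Maks.* Let the true utility function be $U_0$. Take $n$ interior budgets with mesh $h$, and let $D^*$ record the $U_{1/4}$-optimal purchases on them. For each budget $(p,y)$, put $r$ copies of its $D^*$ observation into $D$, together with $r'$ further observations
$$\big(q+\eta\,p^i/\|p^i\|_2,\ p^i\big),\qquad i=1,\dots,r'.$$
Here $q$ is $U_0$-optimal at $(p,y)$, the $p^i\in\Pi$ are pairwise non-proportional, and $\eta>0$.

Take the $p^i$ close enough to $p$, and $\eta$ small enough, that the new budgets are interior, lie within $h$ of $(p,y)$, and have waste at most $1/r'$ under $U_0$. Then $D$ has mesh $2h$ and $V(U_0;D)\le(r+1)/r'$.

By the Cauchy–Schwarz inequality, each of these $r'$ bundles is strictly revealed preferred to each of the others. A well-behaved function can therefore rationalize at most one of them. A Houtman–Maks minimizer $\hat U$ rationalizes at least $rn$ observations, because $U_{1/4}$ does. At least $(r-1)n$ of these are copies, so $H(\hat U;D^*)\le1/r$.

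Apply statement 2 of Proposition 2 to $D^*$ and $U_{1/4}$, with $\delta=r^{-1/2}$. Since $\Delta\le4\sigma$, for small $h$ this gives $\mathbb E\,\Delta_{U_{1/4},\hat U}\le Cr^{-1/2}$. Therefore
$$\mathbb E\,\Delta_{U_0,\hat U}\ge\tfrac14\mathbb E|s'-s|-Cr^{-1/2}.$$
Fix $r$ so that the right side is positive, and then take $r'\ge(r+1)/\varepsilon$. ∎

## References

Afriat, S. N. (1967). The construction of utility functions from expenditure data. *International Economic Review* 8.

Afriat, S. N. (1973). On a system of inequalities in demand analysis. *International Economic Review* 14.

Akerlof, G. A., and J. L. Yellen (1985). Can small deviations from rationality make significant differences to economic equilibria? *American Economic Review* 75.

Allen, R., and J. Rehbeck (2020). Counterfactual and welfare analysis with an approximate model. arXiv:2009.03379.

Apesteguia, J., and M. A. Ballester (2015). A measure of rationality and welfare. *Journal of Political Economy* 123.

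Beigman, E., and R. Vohra (2006). Learning from revealed preference. *Proceedings of the 7th ACM Conference on Electronic Commerce*.

Chambers, C. P., F. Echenique, and N. S. Lambert (2021). Recovering preferences from finite data. *Econometrica* 89.

Chen, Y., J. Lanier, and J. K.-H. Quah (2024). Goodness-of-fit and utility estimation: what's possible and what's not. arXiv:2405.08464.

Chetty, R. (2012). Bounds on elasticities with optimization frictions. *Econometrica* 80.

Crawford, I., and L. Tian (2026). The empirical content of revealed preference in high dimensions. arXiv:2605.29361.

Delalande, A., and Q. Mérigot (2023). Quantitative stability of optimal transport maps under variations of the target measure. *Duke Mathematical Journal* 172.

Gauthier, C., R. Malhotra, and A. Troccoli Moretti (2026). A frequentist approach to revealed preference analysis. arXiv:2208.03737.

Halevy, Y., D. Persitz, and L. Zrill (2018). Parametric recoverability of preferences. *Journal of Political Economy* 126.

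Han, B.-X., and Z.-N. Zhu (2026). Stability of Kantorovich potentials via heat kernel regularization. arXiv:2609.39213.

Houthakker, H. S. (1950). Revealed preference and the utility function. *Economica* 17.

Houtman, M., and J. Maks (1985). Determining all maximal data subsets consistent with revealed preference. *Kwantitatieve Methoden* 19.

Lanier, J., M. Polisson, and J. K.-H. Quah (2024). Revealed preference with optimal transport: money pumps, bounded rationality, and preference recovery. arXiv:2404.04843. First circulated as "Money pumps and bounded rationality."

Letrouit, C., and Q. Mérigot (2024). Gluing methods for quantitative stability of optimal transport maps. arXiv:2411.04908.

Mas-Colell, A. (1977). The recoverability of consumers' preferences from market demand behavior. *Econometrica* 45.

Mas-Colell, A. (1978). On revealed preference analysis. *Review of Economic Studies* 45.

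OpenAI (2026). Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Mathematics* 1206.

Smeulders, B., F. C. R. Spieksma, L. Cherchye, and B. De Rock (2014). Goodness-of-fit measures for revealed preference tests: complexity results and algorithms. *ACM Transactions on Economics and Computation* 2.

Ugarte, C. Preference recoverability from inconsistent choices. Working paper.

Varian, H. R. (1982). The nonparametric approach to demand analysis. *Econometrica* 50.

Varian, H. R. (1990). Goodness-of-fit in optimizing models. *Journal of Econometrics* 46.
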